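\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mi}{\mathcal I}
\newcommand{\mo}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\pol}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
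\DeclareMathOperator{\Vol}{Vol}

\title{Wild ramification and finite endomorphisms\\ of non-log-canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By theorems of Wahl and of Boucksom, de Fernex, and Favre, a complex normal surface singularity, or an isolated $\Q$-Gorenstein singularity of any dimension, is log canonical if it has a non-invertible finite endomorphism.
We show that this fails in positive characteristic even for endomorphisms which are \'etale outside the closed point.
We construct counterexamples in every characteristic $p>0$ and every dimension at least two. For surfaces the dual graph can be prescribed.
We also prove that every normal surface singularity over $\overline{\F}_p$ has a separable non-invertible finite endomorphism, which answers over this field a question of Gignac and Ruggiero.
The main construction is an analogue of a Hilbert modular cusp in which a vector group takes the place of the torus.
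\end{abstract}

\section{Introduction}\label{intro}
Wahl attached in \cite{W} a rational number $\Vol(X)\ge0$ to a complex normal surface singularity $X$.
It is defined as $-P^2$, where $P$ is the nef part of the log canonical divisor of a good resolution.
It vanishes exactly when $X$ is log canonical, and a finite morphism $X'\to X$ of degree $d$ satisfies
\begin{equation}\label{monotone}
\Vol(X')\ge d\cdot\Vol(X).
\end{equation}
Hence $X$ is log canonical if it has a finite endomorphism of degree $d>1$.
Other proofs and refinements are given in \cite{Fa} and \cite{N}.
Boucksom, de Fernex, and Favre extended the conclusion to isolated $\Q$-Gorenstein singularities of any dimension \cite[Theorem B]{BdFF}, and Broustet and H\"oring treated non-isolated singularities \cite{BH}.

In characteristic $p>0$ a hypothesis on the endomorphism is needed, since a singularity defined over a finite field has a Frobenius endomorphism.
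Gignac and Ruggiero pointed this out, and asked which normal surface singularities have a {\it separable} non-invertible finite endomorphism (see \cite[Example 9.7, Question 9.8]{GR} and the discussion between them).
Cascini, Meng, and Zhang proved that a normal algebraic surface with a non-isomorphic surjective endomorphism is log canonical when the Galois closure of the endomorphism has degree prime to $p$ \cite[Theorem 10.2]{CMZ}.
They explain in their introduction that wild ramification prevents them from treating separable endomorphisms.

It is well known that (\ref{monotone}) fails for wild coverings: a quotient of a smooth germ by a $p$-group acting freely outside the origin need not be log canonical.
This does not decide whether Wahl's theorem holds for endomorphisms which are \'etale outside the closed point.
Indeed, the iterates of such an endomorphism are connected \'etale coverings of unbounded degree of the punctured spectrum, while the quotients just mentioned have finite local fundamental group.

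Let $k$ be an algebraically closed field of characteristic $p>0$.
We prove that the theorem fails even under this strongest condition on the ramification.

\begin{thm}[Theorem \ref{cusp}]\label{main}
Let $n\ge2$ and let $q\ge n$ be a power of $p$.
There exist an $n$-dimensional normal isolated singularity $X$ over $k$ and a finite endomorphism $f:X\to X$ with the following properties.
\begin{enumerate}
\item The canonical class of $X$ is trivial, and $X$ is not log canonical.
\item On the punctured spectrum, $f$ is a Galois \'etale covering with group $\F_q^n$.
\end{enumerate}
\end{thm}

The dual graph of a log canonical surface singularity has at most one cycle.
No such restriction survives in characteristic $p$.

\begin{thm}[Theorem \ref{graph}]\label{main graph}
Let $\Delta$ be a finite connected graph without loops in which every vertex has valency at least $2$, and let $q$ be a power of $p$ not smaller than any valency.
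There exists a normal Gorenstein surface singularity $X$ over $k$ with $\Vol(X)>0$ such that
\begin{enumerate}
\item the exceptional curve of the log canonical model of $X$ is a nodal curve with dual graph $\Delta$,
\item $X$ has a finite endomorphism of degree $q^2$ which is \'etale outside the closed point.
\end{enumerate}
\end{thm}

If we only ask for separability, there is no condition at all beyond the existence of an endomorphism.
This is more elementary than the two theorems above.

\begin{thm}[Proposition \ref{approx}, Corollary \ref{all}]\label{main sep}
A normal singularity over $k$ which has a finite endomorphism of degree $d$ has a separable one of degree $d$.
In particular, every normal isolated singularity over $\overline{\F}_p$ has a separable non-invertible finite endomorphism.
\end{thm}

These statements concern complete local rings.
We do not classify the singularities having a non-invertible endomorphism \'etale outside the closed point, and we do not claim that the endomorphisms in Theorems \ref{main} and \ref{main graph} come from projective varieties.

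The proof of Theorem \ref{main} is modeled on the construction of Hilbert modular cusps and of Tsuchihashi's cusps \cite{T}, whose endomorphisms are studied in \cite{Fa} and \cite[Section 6]{BdFF}.
There a group $\Gamma\cong\Z^{n-1}$ of units of a totally real field acts on $\G_m^n$.
One adds an infinite toric boundary, divides a neighborhood of it by $\Gamma$, and contracts the boundary.
The power maps of the torus commute with $\Gamma$ and give endomorphisms.
The singularity is log canonical because the invariant volume form has simple poles along the boundary.

We let the units of a ring of functions on $\pp^1_{\F_q}$ act on $\G_a^n$ by additive polynomials, in the manner of Drinfeld \cite{D} and Anderson \cite{An}.
The Lang isogeny $(x_i)\mapsto(x_i^q-x_i)$ is \'etale and commutes with this action.
We show that suitable additive polynomials behave at infinity like the coordinates of a torus, on which the units act by monomials with exponents in $\Z[1/p]$ and the Lang isogeny acts as the $q$-th power.
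So the boundary can be constructed and contracted as before.
But now the invariant volume form is $dx_1\wedge\cdots\wedge dx_n$, and its poles have order at least $n+1$.
For $n=2$ the group of units we use is generated by a H\'enon map; infinite boundaries for complex H\'enon maps were constructed by Hubbard, Papadopol, and Veselov \cite{HPV}.

Section \ref{contraction} contains the facts on contraction that we need.
We study valuations on additive polynomials in Section \ref{additive}, and prove Theorem \ref{main} in Section \ref{cusps}.
Theorems \ref{main graph} and \ref{main sep} are proved in Sections \ref{surfaces} and \ref{separable}.
In Appendix \ref{example} we give a projective surface showing that the hypothesis of \cite[Theorem 10.2]{CMZ} cannot be replaced by separability.

\paragraph{Conventions}
\begin{itemize}
\item
A {\it singularity} is the spectrum $X$ of a complete noetherian normal local $k$-algebra $(R,\fm)$ of dimension $n\ge2$ with residue field $k$.
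It is {\it isolated} if $U=X\setminus\{\fm\}$ is regular.
An isolated singularity is the completion of a variety at a closed point \cite[Theorem 3.8]{Ar1}.
\item
Endomorphisms are local and defined over $k$.
If $f$ is a finite endomorphism and $\fa$ is an $\fm$-primary ideal, the Hilbert--Samuel multiplicities satisfy
\begin{equation}\label{mult}
e(f^*(\fa)R)=\deg f\cdot e(\fa).
\end{equation}
\item
All noetherian $k$-algebras $B$ that occur are finite over $B^p$.
Thus $\Omega_B=\Omega_{B/k}$ is a finite module, and its formation commutes with adic completion.
\item
An isolated singularity has {\it trivial canonical class} if the invertible sheaf $\Omega^n_U$ has a basis $\eta$.
The log discrepancy of a prime divisor $E$ on a normal scheme proper and birational over $X$ is then $1+\ord_E\eta$, and $X$ is log canonical if these numbers are all non-negative.
\end{itemize}

\section{Preliminary on contraction of formal schemes}\label{contraction}
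We will construct singularities by contracting formal schemes of the following type.

\begin{defn}\label{pair}
A {\it contractible pair} of dimension $n\ge2$ is a connected noetherian formal scheme $\fX$ over $k$, together with an invertible ideal of definition $\mi$, satisfying the following conditions.
\begin{enumerate}
\item Locally, $\fX$ is the completion of a normal $n$-dimensional variety along a Cartier divisor with smooth complement.
\item The scheme $X_0=V(\mi)$ is proper over $k$, and $\mi/\mi^2$ is ample on it.
\end{enumerate}
\end{defn}

The next statement is a form of the contraction theorem of Grauert and Artin (cf.\ \cite[Section 6]{Ar2}).
We include the short proof.

\begin{prop}\label{contract}
Let $(\fX,\mi)$ be a contractible pair of dimension $n$ and put $R=\Gamma(\fX,\mo_\fX)$.
Then $X=\spec R$ is an isolated singularity of dimension $n$.
There is a projective morphism $Y\to X$ from a normal integral scheme which is an isomorphism over $U$, such that $\fX$ is the completion of $Y$ along the closed fiber.
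Further, there are an $\fm$-primary ideal $\fa$ and an integer $m\ge1$ with $\fa\mo_\fX=\mi^m$.
\end{prop}
\begin{proof}
Choose $m\ge1$ such that $\mi^m/\mi^{m+1}$ is globally generated and $H^1(X_0,\mi^j/\mi^{j+1})=0$ for all $j>m$.
Since $\dim X_0=n-1$, the sheaf $\mi^m/\mi^{m+1}$ is generated by $n$ sections.
By the vanishing of $H^1$, they lift to sections $t_1,\ldots,t_n$ of $\mi^m$, and these generate $\mi^m$.

Let $S=k[[T_1,\ldots,T_n]]$ and let $Z$ be the blowup of $\spec S$ at the closed point.
The $t_i$ define an adic morphism from $\fX$ to the completion of $Z$.
On the closed fibers it is a morphism $V(\mi^m)\to\pp^{n-1}$ from a proper scheme such that the pullback of $\mo(1)$ is ample.
Hence it is finite.
By Grothendieck's existence theorem \cite[5.1.4]{EGA}, $\fX$ is the completion of a finite $Z$-scheme $Y$.
By the theorem on formal functions, $R=\Gamma(Y,\mo_Y)$, and this is a finite $S$-algebra.
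It is local since $\fX$ is connected.
Outside the closed point of $\spec S$ the scheme $Y$ is finite over $\spec S$, so $Y\to X$ is an isomorphism over $U$.
We put $\fa=(t_1,\ldots,t_n)$.

Every point of $Y$ specializes to a closed point $y$ of the closed fiber, and $\widehat\mo_{Y,y}$ is a completed local ring of a variety as in Definition \ref{pair}.1.
By excellence, this ring is normal of dimension $n$ and is regular outside $V(\fa)$.
By faithful flatness, $Y$ is normal of dimension $n$ and $U$ is regular.
As $Y$ is connected, it is integral.
Thus $Y\to X$ is birational and $R$ is a normal domain of dimension $n$.
\end{proof}

A {\it volume form} on $(\fX,\mi)$ is a global section $\eta$ of $\varinjlim_N\Omega^n_\fX\otimes\mi^{-N}$ which is a basis of $\Omega^n_B[1/t]$ for every affine open $\spf B$ on which $\mi$ has a generator $t$.
Its order $\ord_E\eta$ along an irreducible component $E$ of $X_0$ is computed in the completed local ring at the generic point of $E$.
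If $\eta$ comes locally from a rational form on a variety as in Definition \ref{pair}.1, this is the usual order on that variety.

\begin{prop}\label{descend}
Let $\eta$ be a volume form on a contractible pair $(\fX,\mi)$, and let $X$ be as in Proposition \ref{contract}.
\begin{enumerate}
\item The canonical class of $X$ is trivial. An irreducible component $E$ of $X_0$ has log discrepancy $1+\ord_E\eta$.
\item Let $\ff:\fX\to\fX$ be a $k$-morphism with $\ff^{-1}\mi\cdot\mo_\fX=\mi^q$ and $\ff^*\eta=c\eta$, where $q\ge1$ and $c\in k^\times$.
Then the induced endomorphism $f$ of $X$ is finite of degree $q^n$ and is \'etale on $U$.
\end{enumerate}
\end{prop}
\begin{proof}
1. For large $N$, the form $\eta$ comes from a section of $\Omega^n_\fX\otimes\mi^{-mN}$.
This sheaf is the completion of $\Omega^n_Y\otimes(\fa\mo_Y)^{-N}$, so by the theorem on formal functions the section comes from $Y$.
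The cokernel of this section is killed by a power of $\fa$, since this holds after completion.
Hence it restricts to a basis of $\Omega^n_U$, again denoted by $\eta$.
The second assertion follows since $Y$ and $\fX$ have the same completed local ring at the generic point of $E$.

2. We have $f^*(\fa)\mo_Y=\fa^q\mo_Y$, because both ideals have completion $\mi^{mq}$.
Thus $f^*(\fa)R$ and $\fa^q$ have the same integral closure.
It follows that $f$ is finite, and (\ref{mult}) gives $\deg f=q^n$.

Take non-empty affine opens $\spf B'$ and $\spf B$ of $\fX$ which are completions of affine opens of $Y$, such that $\mi$ is principal on both and $\ff$ maps the first into the second.
Let $t$ generate $\mi$ on $\spf B'$.
The morphism $\spec B'[1/t]\to U$ is flat with non-empty source, and the pullback of $\Omega_U$ is $\Omega_{B'}[1/t]$.
The pullback of $f^*\eta$ by this morphism is $\ff^*\eta=c\eta$.
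Since $U$ is integral, we obtain $f^*\eta=c\eta$ on $U$.
So $f^*\Omega_U\to\Omega_U$ is an isomorphism, and $f$ is unramified on $U$.
It is flat on $U$, being a finite surjection of regular integral schemes.
\end{proof}

\section{Additive polynomials and valuations at infinity}\label{additive}
We define an action of a ring of rational functions on $\G_a^n$, and describe the valuations which will be the boundary divisors of our formal scheme.

\subsection{An action on the vector group}
Let $n\ge2$, let $q\ge n$ be a power of $p$, and fix distinct elements $c_1,\ldots,c_n\in\F_q$.
In the rational function field $\F_q(s)$ we put
\[
e_i=\frac1{s-c_i},\qquad\theta=e_1+\cdots+e_n,\qquad|\lambda|_i=q^{-\ord_{c_i}\lambda}.
\]
Let $A\subset\F_q(s)$ be the ring of functions regular outside $\{c_1,\ldots,c_n\}$, and let $\Lambda\subset A$ be the ideal of functions vanishing at $s=\infty$.
Since $\theta$ has a simple pole at each $c_i$, we have $|a|_i=q^{\deg a}$ for every polynomial $a\in\F_q[\theta]$ and every $i$.

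By partial fractions, the $e_i^{m+1}$ with $m\ge0$ form an $\F_q$-basis of $\Lambda$.
All poles of $\theta^me_i-e_i^{m+1}$ have order at most $m$, so the $\theta^me_i$ form a basis as well.
Thus $\Lambda$ is a free $\F_q[\theta]$-module with basis $e_1,\ldots,e_n$.
We define an $\F_q$-linear injection
\[
\Lambda\to k[x]=k[x_1,\ldots,x_n],\quad\lambda\mapsto\pol\lambda,
\qquad\text{by}\qquad\pol{\theta^me_i}=x_i^{q^m}.
\]
It satisfies $\pol{\theta\lambda}=\pol\lambda^q$.
In particular, if $z_1,\ldots,z_n$ is any $\F_q[\theta]$-basis of $\Lambda$, then the $\pol{z_i}$ generate $k[x]$, and so form a coordinate system of $\A^n$.
We write
\[
L=k(x_1,\ldots,x_n),\qquad\eta=dx_1\wedge\cdots\wedge dx_n.
\]

\begin{lem}\label{isogeny}
Let $y=(y_1,\ldots,y_n)\in\Lambda^n$ be linearly independent over $\F_q[\theta]$.
Then the $\pol{y_i}$ are algebraically independent, and $k[x]$ is finite over the ring they generate.
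The field $L$ is a normal extension of $L_y=k(\pol{y_1},\ldots,\pol{y_n})$, and its automorphisms over $L_y$ are translations of $\A^n$.
\end{lem}
\begin{proof}
For each $j$ there is a monic $a\in\F_q[\theta]$ with $ae_j\in\sum_i\F_q[\theta]y_i$.
Since $\pol{ae_j}$ is a monic polynomial in $x_j$, the element $x_j$ is integral over $k[\pol{y_1},\ldots,\pol{y_n}]$.
Hence the $\pol{y_i}$ define an isogeny $\G_a^n\to\G_a^n$.
The translations by the $k$-points of its kernel are automorphisms of $L$ over $L_y$, and their number is the separable degree.
\end{proof}

For a nonzero $a\in A$, let $a^*$ be the $k$-algebra endomorphism of $k[x]$ with $a^*x_i=\pol{ae_i}$.
Then
\[
a^*\pol\lambda=\pol{a\lambda}\quad(\lambda\in\Lambda),\qquad(aa')^*=a^*a'^*.
\]
By Lemma \ref{isogeny}, $a^*$ extends to $L$.
We use two cases.
The element $\theta-1$ gives the Lang isogeny $x_i\mapsto x_i^q-x_i$.
The group
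\[
\Gamma_0=\Big\{\gamma_m=\prod_ie_i^{m_i}\ \Big|\ m\in\Z^n,\ \sum_im_i=0\Big\}\subset A^\times
\]
acts by automorphisms of $\G_a^n$ defined over $\F_q$.
Note that $|\theta-1|_i=q$ and $|\gamma_m|_i=q^{m_i}$.

\subsection{Frames and valuations}
Let $C=\R_{>0}^n$. For $b\in C$ and $\lambda\in\Lambda$ we put
\[
\|\lambda\|_b=\max_ib_i|\lambda|_i.
\]
This is an ultrametric norm with $\|a\lambda\|_b=q^{\deg a}\|\lambda\|_b$ for $a\in\F_q[\theta]$.
A bound on $\|\lambda\|_b$ bounds the poles of $\lambda$, so it is satisfied by only finitely many $\lambda$.

\begin{defn}
A tuple $y=(y_1,\ldots,y_n)\in\Lambda^n$ is a {\it frame at} $b\in C$ if
\[
b_j|y_i|_j<b_i|y_i|_i\qquad\text{for all }i\ne j.
\]
It is a {\it frame on} a cone $\sigma\subset C\cup\{0\}$ if it is a frame at every nonzero point of $\sigma$.
\end{defn}

On a polyhedral cone $\sigma\subset C\cup\{0\}$ the ratios $b_j/b_i$ are bounded.
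So $(e_1^M,\ldots,e_n^M)$ is a frame on $\sigma$ for all large $M$.

\begin{lem}\label{independent}
A frame at $b$ is linearly independent over $\F_q[\theta]$.
\end{lem}
\begin{proof}
Let $a_1,\ldots,a_n\in\F_q[\theta]$ be not all zero, and choose $i$ for which $\mu=\|a_iy_i\|_b$ is maximal.
Then $b_i|a_iy_i|_i=\mu$ and $b_i|a_jy_j|_i<\mu$ for $j\ne i$.
Hence $\sum_ja_jy_j\ne0$.
\end{proof}

\begin{prop}\label{valuation}
For $b\in C$ there is a unique real valuation $v_b$ of $L$, trivial on $k$, with the following properties.
\begin{enumerate}
\item We have $v_b(\pol\lambda)=-\|\lambda\|_b$ for every nonzero $\lambda\in\Lambda$.
\item For every frame $y$ at $b$, the valuation $v_b$ is the only extension to $L$ of the monomial valuation of $L_y$ which gives $\pol{y_i}$ the value $-\|y_i\|_b$.
\end{enumerate}
If $b\in\Q^n$, then $v_b$ is a positive multiple of a divisorial valuation $\ord_E$, and
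\begin{equation}\label{pole}
1+\ord_E\eta\le-n.
\end{equation}
\end{prop}
\begin{proof}
We first find an orthogonal basis of $\Lambda$, by the usual reduction argument for lattices over a polynomial ring (cf.\ \cite{M}).
Choose an $\F_q[\theta]$-basis $z_1,\ldots,z_n$ for which $\sum_i\|z_i\|_b$ is minimal.
We claim that
\begin{equation}\label{orth}
\Big\|\sum_ia_iz_i\Big\|_b=\max_i\|a_iz_i\|_b\qquad(a_i\in\F_q[\theta]).
\end{equation}
Suppose that the left hand side is smaller.
Let $\mu$ be the maximum, let $I$ be the set of indices attaining it, and let $\kappa_i\theta^{d_i}$ be the leading term of $a_i$ for $i\in I$.
Then $\sum_{i\in I}\kappa_i\theta^{d_i}z_i$ has norm less than $\mu$.
Take $j\in I$ with $d_j$ minimal.
The element $\sum_{i\in I}\kappa_i\theta^{d_i-d_j}z_i$ has norm less than $\|z_j\|_b$ and can replace $z_j$ in the basis.
This is a contradiction.

Let $v_b$ be the monomial valuation in the coordinates $\pol{z_i}$ with $v_b(\pol{z_i})=-\|z_i\|_b$.
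On polynomials it is the negative of a weighted degree with positive weights, so it is invariant under translations.
For $\lambda\in\Lambda$, the polynomial $\pol\lambda$ is a linear combination of the monomials $\pol{z_i}^{q^m}$.
Hence (\ref{orth}) gives the assertion 1.
It also shows that the part of highest weight of $\pol\lambda$ has the form $\pol{\bar\lambda}$, where $\bar\lambda\in\Lambda$ and $\|\lambda-\bar\lambda\|_b<\|\lambda\|_b$.

Let $y$ be a frame at $b$.
By the last inequality, $(\bar y_1,\ldots,\bar y_n)$ is also a frame at $b$.
So the $\pol{\bar y_i}$ are algebraically independent by Lemmas \ref{independent} and \ref{isogeny}.
This means that the restriction of $v_b$ to $L_y$ is monomial in the $\pol{y_i}$.
By Lemma \ref{isogeny}, all extensions of this restriction to $L$ are conjugate to $v_b$ under translations, and hence equal to $v_b$.
This proves the assertion 2, and also the uniqueness, since frames exist.

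If $b$ is rational, the weights $\|z_i\|_b$ are proportional to positive integers $w_1,\ldots,w_n$ with greatest common divisor $1$.
Then $v_b$ is a multiple of $\ord_E$ for a divisor $E$ which is toric in the coordinates $\pol{z_i}$.
The form $\bigwedge_id\log\pol{z_i}$ has a simple pole along $E$, and $\eta$ is a constant multiple of $\prod_i\pol{z_i}\cdot\bigwedge_id\log\pol{z_i}$.
Thus $1+\ord_E\eta=-\sum_iw_i\le-n$.
\end{proof}

\section{An additive analogue of cusp singularities}\label{cusps}
We keep the notation of Section \ref{additive}.
We attach a formal scheme to each cone in Subsection \ref{charts}, glue along an infinite fan in Subsection \ref{fan}, and prove Theorem \ref{main} in Subsection \ref{quotient}.
By a {\it cone} we mean a rational polyhedral cone contained in $C\cup\{0\}$.

\subsection{The formal scheme attached to a cone}\label{charts}
Let $y$ be a frame on a cone $\sigma$.
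To a monomial $\prod_i\pol{y_i}^{-\alpha_i}$ with $\alpha\in\Z^n$ we attach the linear form $b\mapsto\sum_i\alpha_i|y_i|_ib_i$.
At a nonzero $b\in\sigma$ this is the value of $v_b$ on the monomial.
The monomials whose linear forms are non-negative on $\sigma$ span the ring of an affine toric variety with function field $L_y$.
Let $B(\sigma,y)$ be the integral closure of this ring in $L$, and put
\[
W(\sigma,y)=\spec B(\sigma,y),\qquad t_y=\prod_i\pol{y_i}^{-1}\in B(\sigma,y).
\]
The normal variety $W(\sigma,y)$ is finite over the toric variety.
We call the divisor $t_y=0$ its {\it boundary}.
The linear form of $t_y$ is positive on $\sigma\setminus\{0\}$, so the boundary is the inverse image of the toric boundary.
By Lemma \ref{isogeny}, its complement is the open subset $\prod_i\pol{y_i}\ne0$ of $\A^n$.
By Proposition \ref{valuation}.2, the boundary has exactly one irreducible component for each ray $\rho$ of $\sigma$, and the valuation of this component is $v_b$ for some $b\in\rho$.
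By going-down, this component is the whole inverse image of the toric divisor of $\rho$.

\begin{lem}\label{compare}
Let $y$ and $y'$ be frames on $\sigma$.
\begin{enumerate}
\item The ring $B(\sigma,y)$ does not change if some $y_i$ is replaced by $\theta y_i$.
\item Assume that $|y_i|_i=|y'_i|_i$ for all $i$.
Then each $u_i=\pol{y'_i}/\pol{y_i}$ belongs to $B(\sigma,y)$ and has no zero on the boundary.
For $u=\prod_iu_i$ we have $B(\sigma,y)[u^{-1}]=B(\sigma,y')[u]$ and $t_y=ut_{y'}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The new toric ring is contained in the old one and contains the $q$-th powers of its monomials.

2. There is $\kappa_i\in\F_q^\times$ with $|y'_i-\kappa_iy_i|_i<|y_i|_i$.
Since $y$ and $y'$ are frames, we get $\|y'_i-\kappa_iy_i\|_b<\|y_i\|_b$ for all nonzero $b\in\sigma$.
By Proposition \ref{valuation}.1, this says that $v_b(u_i-\kappa_i)>0$.
The function $u_i$ is regular outside the boundary.
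By normality it is regular everywhere, and it takes the value $\kappa_i$ on the boundary.

The ring $B(\sigma,y)[u^{-1}]$ is integrally closed and contains all $u_i^{\pm1}$.
Hence it contains the monomials in $y'$ defining $B(\sigma,y')$, and so it contains $B(\sigma,y')[u]$.
The other inclusion follows by symmetry.
\end{proof}

By the assertion 1, we can always arrange the assumption of the assertion 2.
Thus the identity of $L$ identifies a neighborhood of the boundary of $W(\sigma,y)$ with a neighborhood of the boundary of $W(\sigma,y')$.
The completion $\fY_\sigma$ of $W(\sigma,y)$ along the boundary is therefore canonically independent of $y$.
For a face $\tau$ of $\sigma$, the formal scheme $\fY_\tau$ is open in $\fY_\sigma$, and $\fY_{\{0\}}$ is empty.

A nonzero element $a\in A$ acts on $C$ by $(ab)_i=|a|_ib_i$.
If $y$ is a frame on $a\sigma$, then $ay$ is a frame on $\sigma$, and
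\[
a^*B(a\sigma,y)\subset B(\sigma,ay),\qquad a^*t_y=t_{ay}.
\]
We obtain a morphism
\begin{equation}\label{action}
a:\fY_\sigma\to\fY_{a\sigma}.
\end{equation}
These morphisms are induced by the endomorphisms $a^*$ of $L$.
So they do not depend on $y$, and they are compatible with products in $A$ and with passing to faces.

\subsection{An invariant fan}\label{fan}
For $m\in\Z^n$ with $\sum_im_i=0$ we put $\ell_m(b)=\sum_iq^{m_i}b_i$, and we define
\[
\varphi(b)=\min_m\ell_m(b)\qquad(b\in C).
\]
On a compact subset of $C$ only finitely many $m$ can attain the minimum.
Let $\sigma_m$ be the set where $\varphi=\ell_m$, together with the origin.

\begin{lem}\label{cones}
We have $\sigma_0=\{b\in C\cup\{0\}\mid b_i\le qb_j\text{ for all }i,j\}$ and $\sigma_m=\gamma_m^{-1}\sigma_0$.
The $\sigma_m$ and their faces form a fan $\Sigma$ with support $C\cup\{0\}$, which is locally finite on $C$.
\end{lem}
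\begin{proof}
If $m$ has entries $m_j=1$ and $m_i=-1$ and is zero elsewhere, then $\ell_m(b)\ge\ell_0(b)$ is equivalent to $b_i\le qb_j$.
Conversely, suppose that $\mu\le b_i\le q\mu$ for all $i$, where $\mu=\min_ib_i$.
For $r\ge0$ we have $q^r-1\ge r(q-1)$ and $1-q^{-r}\le r(1-q^{-1})$.
Hence $(q^{m_i}-1)b_i\ge m_i(q-1)\mu$ whatever the sign of $m_i$.
Summing over $i$ gives $\ell_m(b)\ge\ell_0(b)$.

The second equality follows from $\ell_m(b)=\ell_0(\gamma_mb)$.
Finally, $\sigma_m\cap\sigma_{m'}$ is the zero set in $\sigma_m$ of the form $\ell_{m'}-\ell_m$, which is non-negative there. So it is a face.
\end{proof}

We glue the $\fY_\sigma$ for $\sigma\in\Sigma$ along the $\fY_{\sigma\cap\tau}$, and obtain a locally noetherian formal scheme $\fY$.
By (\ref{action}), the group $\Gamma_0$ acts on $\fY$.
The element $\theta-1$ preserves every cone, so it defines an endomorphism $\ff$ of $\fY$ commuting with $\Gamma_0$.

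The tuple $y^m=(\gamma_me_1^2,\ldots,\gamma_me_n^2)$ is a frame on $\sigma_m$, by Lemma \ref{cones}.
We write $t_m$ for $t_{y^m}$, so that $t_m=\gamma_m^*t_0$.

\begin{prop}\label{Y}
\begin{enumerate}
\item There is a $\Gamma_0$-invariant invertible ideal of definition $\mi$ of $\fY$ which is generated by $t_m$ on $\fY_{\sigma_m}$.
It satisfies $\ff^{-1}\mi\cdot\mo_\fY=\mi^q$.
\item The scheme $V(\mi)$ is separated and connected.
It has one irreducible component $E_\rho$ for each ray $\rho\in\Sigma$.
Each $E_\rho$ is proper, and $\mi$ restricts to an ample sheaf on it.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Sigma'$ be a subfan generated by finitely many of the $\sigma_m$.
For large $M$, the tuple $y=(e_1^M,\ldots,e_n^M)$ is a frame on all its cones.
The part of $\fY$ given by $\Sigma'$ is then the completion of the normalization in $L$ of a toric variety $T$ with fan $\Sigma'$.
In particular, $V(\mi)$ will be separated.

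By Lemma \ref{compare}, the function $\pol{y^m_i}^{q^{M-m_i-2}}/\pol{y_i}$ is a unit near the boundary of $W(\sigma_m,y)$.
Hence, for large $r$ and all $\sigma_m\in\Sigma'$, we have near this boundary
\begin{equation}\label{monomial}
t_m^{q^r}=(\text{unit})\cdot\prod_i\pol{y_i}^{-q^{r-M+m_i+2}}.
\end{equation}
The linear form of the monomial on the right is $q^{r+2}\ell_m$.

1. Since $\ell_m=\ell_{m'}$ on $\sigma_m\cap\sigma_{m'}$, a power of $t_m/t_{m'}$ is a unit near the boundary of $W(\sigma_m\cap\sigma_{m'},y)$.
By normality, so is $t_m/t_{m'}$.
Thus $\mi$ is well defined, and it is invariant by construction.
The last assertion follows from
\[
\pol{(\theta-1)y^m_i}=\pol{y^m_i}^q\big(1-\pol{y^m_i}^{1-q}\big),
\]
because $\pol{y^m_i}^{-1}$ is regular on $W(\sigma_m,y^m)$ and vanishes on its boundary.

2. Let $\rho$ be a ray, and choose $\Sigma'$ to contain all the cones containing $\rho$.
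These cover a neighborhood of $\rho\setminus\{0\}$, so the toric divisor $D_\rho\subset T$ is proper.
By Subsection \ref{charts}, its inverse image $E_\rho$ is irreducible and finite over $D_\rho$, and the $E_\rho$ are the components of $V(\mi)$.
By (\ref{monomial}), $\mi^{q^r}$ is the pullback of the monomial ideal of $T$ with order function $q^{r+2}\varphi$.
The function $\varphi$ is concave, and its maximal domains of linearity are exactly the $\sigma_m$.
By the toric criterion for ampleness, this ideal restricts to an ample sheaf on $D_\rho$.
Hence $\mi$ is ample on $E_\rho$.

If $\rho$ and $\rho'$ lie in a common cone, then $D_\rho$ meets $D_{\rho'}$, and so $E_\rho$ meets $E_{\rho'}$.
Since $C$ is connected, so is $V(\mi)$.
\end{proof}

\subsection{The quotient by a group of units}\label{quotient}
We choose a subgroup $\Gamma\subset\Gamma_0$ of finite index such that every $\gamma\in\Gamma$ satisfies the following conditions:
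\begin{itemize}
\item if $\gamma\ne1$, then $\sigma_0\cap\gamma\sigma_0=\{0\}$,
\item $\gamma^*\eta=\eta$,
\item $\gamma$ fixes every point of $\F_q^n\subset\G_a^n(k)$.
\end{itemize}
This is possible.
The first condition excludes only finitely many non-trivial elements of $\Gamma_0\cong\Z^{n-1}$.
The other two define subgroups of finite index, since the Jacobian of $\gamma$ lies in $\F_q^\times$ and $\gamma$ permutes $\F_q^n$.

\begin{thm}\label{cusp}
The quotient $\fX=\fY/\Gamma$, with the ideal induced by $\mi$, is a contractible pair of dimension $n$.
The isolated singularity $X=\spec\Gamma(\fX,\mo_\fX)$ has trivial canonical class, and there is a divisor over $X$ of log discrepancy at most $-n$.
The morphism $\ff$ induces a finite endomorphism $f$ of $X$ whose restriction to $U$ is a Galois \'etale covering with group $\F_q^n$.
\end{thm}
\begin{proof}
The group $\Gamma_0$ is commutative and acts transitively on the $\sigma_m$.
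So, by the first condition on $\Gamma$, the translates of any $\fY_\sigma$ under $\Gamma$ are pairwise disjoint.
Hence $\fX$ exists as a formal scheme, and $\fY\to\fX$ is an open immersion on each $\fY_\sigma$.
Finitely many $\fY_\sigma$ cover $\fX$.
Thus $\fX$ is noetherian and satisfies the condition 1 of Definition \ref{pair}.
It is connected by Proposition \ref{Y}.

The images of $\fY_\sigma$ and $\fY_\tau$ meet in the finite disjoint union $\coprod_{\gamma\in\Gamma}\fY_{\sigma\cap\gamma\tau}$.
Modulo $\mi$, each term is a closed subscheme of $\fY_\sigma\times\fY_\tau$, because $V(\mi)\subset\fY$ is separated, and these closed subschemes are disjoint.
Hence the closed subscheme $X_0\subset\fX$ defined by $\mi$ is separated.
Each morphism $E_\rho\to X_0$ is proper and quasi-finite, hence finite, and finitely many of them cover $X_0$.
By Proposition \ref{Y}.2, $X_0$ is proper and $\mi/\mi^2$ is ample on it.

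Outside their boundaries the varieties $W(\sigma,y)$ are open in $\A^n$.
So $\eta$ defines a volume form on $\fX$, by the second condition on $\Gamma$.
The endomorphism $\ff$ descends to $\fX$, and $\ff^*\eta=(-1)^n\eta$.
By Proposition \ref{descend}, Proposition \ref{Y}.1, and (\ref{pole}), the canonical class of $X$ is trivial, every component of $X_0$ has log discrepancy at most $-n$, and $f$ is finite of degree $q^n$ and \'etale on $U$.

It remains to see that $f$ is Galois.
A translation by an element of $\F_q^n$ fixes every $\pol{(\theta-1)\lambda}$, so it preserves the rings $B(\sigma,(\theta-1)y)$.
Thus $\F_q^n$ acts on $\fY$, preserving each $E_\rho$, and $\ff$ is invariant under this action.
By the third condition on $\Gamma$, the action descends to $\fX$ and to $X$.
The completion of the function field of $X$ along a component of $X_0$ is equivariantly isomorphic to a completion of $L$.
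Hence the action on $X$ is faithful.
Since $\deg f=q^n$, the assertion follows.
\end{proof}

\begin{rem}
The endomorphism $f$ fixes the valuation ring of each component $E$ of $X_0$, with ramification index $q$.
For tame ramification of index $q$, the log discrepancy $a$ of $E$ would satisfy $a=qa$ and so would be zero.
Here the equality reads $a=qa+\delta$, where $\delta=(q-1)|a|$ is the wild part of the different.
\end{rem}

\section{Surface singularities with a prescribed dual graph}\label{surfaces}
In dimension two we can glue partial compactifications of $\G_a^2$ along an arbitrary graph.
This section uses only Section \ref{contraction}.

Recall that the {\it log canonical model} of a surface singularity $X$ is a projective birational morphism $Y\to X$ from a normal scheme, with reduced exceptional curve $E$, such that $(Y,E)$ is log canonical and $K_Y+E$ is relatively ample.
On a good resolution dominating $Y$, the log canonical divisor is the sum of the pullback of $K_Y+E$ and an effective divisor which is exceptional over $Y$.
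This is its Zariski decomposition, and hence
\begin{equation}\label{vol}
\Vol(X)=-(K_Y+E)^2.
\end{equation}

\begin{thm}\label{graph}
Let $\Delta$ be a finite connected graph without loops; multiple edges are allowed.
Let $d_v$ denote the valency of a vertex $v$, and let $q$ be a power of $p$ with $2\le d_v\le q$ for all $v$.
There exists a Gorenstein surface singularity $X$ with the following properties.
\begin{enumerate}
\item The exceptional curve of the log canonical model of $X$ is a nodal curve with dual graph $\Delta$.
Its components are projective lines of log discrepancy $-(q+1)$.
\item We have $\Vol(X)=(q+1)\sum_v(d_v-1-1/q)>0$.
\item There is a finite endomorphism of $X$ of degree $q^2$ which is \'etale on $U$.
\end{enumerate}
\end{thm}
\begin{proof}
We use one piece for each vertex and one for each edge.

Let $P=\pp(q,1,1)$ be the compactification of $\spec k[x,y]$ in which $x$ has weight $q$ and $y$ has weight $1$.
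Its boundary is a projective line with coordinate $u=x/y^q$.
Near the part $u\ne\infty$ of the boundary, $P$ has coordinates $u$ and $1/y$.
Near the point $u=\infty$, the function $1/x$ is an equation of $q$ times the boundary.
For each vertex $v$, we label the edges at $v$ by distinct elements of $\F_q$, and write $C_v$ for the set of labels.
Let $\fV_v$ be the completion of $P$ along the boundary, with the points $u\in C_v$ removed.
Removing also $u=\infty$, we obtain
\[
\fV_v^\circ=\spf k\big[u,(u-c)^{-1};\ c\in C_v\big][[1/y]].
\]

Let $N$ be the affine toric surface whose ring is spanned by the monomials $\xi^{-a}\zeta^{-b}$ with $qa+b\ge0$ and $a+qb\ge0$.
Its reduced boundary consists of two affine lines with coordinates $\xi/\zeta^q$ and $\zeta/\xi^q$, which form a node at their origins.
The completion of $N$ along the boundary, with the node removed, is the disjoint union of
\[
\spf k[(\xi/\zeta^q)^{\pm1}][[1/\zeta]]\qquad\text{and}\qquad\spf k[(\zeta/\xi^q)^{\pm1}][[1/\xi]].
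\]
Let $\epsilon$ be an edge. Order its ends as $v,v'$, and let $c\in C_v$ and $c'\in C_{v'}$ be its labels.
We embed $\fV_v^\circ$ and $\fV_{v'}^\circ$ as open subschemes of the first and the second of these pieces by
\begin{equation}\label{glue}
(\xi,\zeta)=(x-cy^q,\ y)\qquad\text{and}\qquad(\xi,\zeta)=(y,\ c'y^q-x)
\end{equation}
respectively.
Let $\fN_\epsilon$ be the open subscheme of the completion of $N$ consisting of these two images and the node.

We glue all the $\fV_v$ and $\fN_\epsilon$ along the $\fV_v^\circ$, and call the result $\fX$.
It satisfies the condition 1 of Definition \ref{pair}.
Under (\ref{glue}), the coordinates on the two branches of the node become $u-c$ and $c'-u$.
So the reduced scheme of $\fX$ is a connected projective nodal curve $E=\bigcup_vE_v$ with $E_v\cong\pp^1$ and with dual graph $\Delta$.

We define an invertible ideal of definition $\mi$ by the generators $y^{-q(q+1)}$ on $\fV_v^\circ$, $x^{-(q+1)}$ near $u=\infty$, and $(\xi\zeta)^{-q}$ on $\fN_\epsilon$.
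They are compatible, since
\[
y^{-q(q+1)}=u^{q+1}\cdot x^{-(q+1)},\qquad y^{-q(q+1)}=\pm(u-c)^q\cdot(\xi\zeta)^{-q}
\]
for the edge with label $c$ at $v$.
These equalities also show that the rational section $y^{-q(q+1)}$ of $\mi|_{E_v}$ has a pole of order $q+1$ at $\infty$ and a zero of order $q$ at each point of $C_v$.
Hence
\begin{equation}\label{degree}
\deg(\mi|_{E_v})=qd_v-(q+1)>0,
\end{equation}
and $(\fX,\mi)$ is a contractible pair.
Let $Y\to X$ be as in Proposition \ref{contract}.

The substitutions (\ref{glue}) take $d\xi\wedge d\zeta$ to $dx\wedge dy$.
So these forms define a volume form $\eta$ on $\fX$.
Since $dx\wedge dy=-y^{q+2}\,du\wedge d(1/y)$, it has order $-(q+2)$ along each $E_v$.
By Proposition \ref{descend}.1, the normal surface singularity $X$ is Gorenstein, each $E_v$ has log discrepancy $-(q+1)$, and
\[
K_Y+E\sim-(q+1)E.
\]
As $\mi$ is the ideal of $q(q+1)E$, we get $(K_Y+E)\cdot E_v=d_v-1-1/q>0$ from (\ref{degree}).
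At each closed point, the pair $(Y,E)$ is formally isomorphic to a toric surface with a part of its reduced toric boundary.
So it is log canonical, and $Y$ is the log canonical model.
This proves the assertion 1, and the assertion 2 follows from (\ref{vol}).

Finally we construct the endomorphism.
The Lang isogeny $(x,y)\mapsto(x^q-x,y^q-y)$ extends to an endomorphism of $P$.
This endomorphism pulls back the boundary to $q$ times the boundary, and restricts to $u\mapsto u^q$ on it.
In the coordinates $(\xi,\zeta)$, the Lang isogeny is given by
\[
\xi^{-a}\zeta^{-b}\mapsto\xi^{-qa}\zeta^{-qb}(1-\xi^{1-q})^{-a}(1-\zeta^{1-q})^{-b}.
\]
Since $\xi^{-1}$ and $\zeta^{-1}$ are regular on $N$ and vanish on the boundary, this defines an endomorphism of the completion of $N$.
It is the $q$-th power on the coordinate of each branch.
The points that we removed are $\F_q$-rational, so we obtain endomorphisms of $\fV_v$, $\fV_v^\circ$, and $\fN_\epsilon$.
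They commute with (\ref{glue}), which is $\F_q$-linear and defined over $\F_q$.
Hence they glue to an endomorphism $\ff$ of $\fX$, and we have $\ff^{-1}\mi\cdot\mo_\fX=\mi^q$ and $\ff^*\eta=\eta$.
The assertion 3 follows from Proposition \ref{descend}.2.
\end{proof}

\section{Approximation by separable endomorphisms}\label{separable}
We prove Theorem \ref{main sep} by perturbing a given endomorphism.

\begin{prop}\label{approx}
Let $f$ be a finite endomorphism of a singularity $X=\spec R$, and let $N\ge1$.
There is a separable finite endomorphism $f'$ of the same degree as $f$ such that $f'^*\equiv f^*\bmod\fm^N$.
\end{prop}
\begin{proof}
Write $\phi=f^*$. It is injective, by comparing dimensions.
We may assume that $\fm^N\subset\fm\cdot\phi(\fm)R$.
Then any endomorphism $\phi'$ congruent to $\phi$ modulo $\fm^N$ satisfies $\phi'(\fm)R=\phi(\fm)R$ by Nakayama's lemma.
So it is finite, and it has the same degree as $\phi$ by (\ref{mult}).

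By the Cohen--Gabber theorem \cite[Expos\'e VI, Th\'eor\`eme 2.1.1]{ILO}, $R$ is finite and generically \'etale over a subring $S=k[[t_1,\ldots,t_n]]$.
Let $w\in R$ generate the fraction field $K$ of $R$ over that of $S$, let $Q\in S[W]$ be its minimal polynomial, and put $\delta=Q'(w)\ne0$.
Choose a nonzero $d\in S\cap\delta R$ with $dR\subset S[w]$.
Put $g=\phi(d)$, and choose a nonzero $h\in g^3\fm^N$.
For $\lambda\in k$, we define a continuous homomorphism $\phi':S\to R$ by
\[
\phi'(t_i)=\phi(t_i)+\lambda h^pt_i.
\]
It is congruent to $\phi$ modulo $g^3\fm^N$.

We extend $\phi'$ to $R$.
Let $Q_1\in R[W]$ be obtained by applying $\phi'$ to the coefficients of $Q$.
We have $Q_1(\phi(w))\in g^3\fm^N$.
Since $\phi(\delta)$ divides $g$, the derivative $Q_1'(\phi(w))$ is a unit multiple of $\phi(\delta)$, and it divides $g$.
By Newton's method, $Q_1$ has a root congruent to $\phi(w)$ modulo $g^2\fm^N$.
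Thus $\phi'$ extends to $S[w]$, and the extension is congruent to $\phi$ modulo $g^2\fm^N$.
In particular $\phi'(d)\in g(1+\fm^N)$, so $\phi'$ extends further to
\[
R[1/d]=S[w][1/d]\to R[1/g].
\]
For $r\in R$ we have $\phi'(dr)\in g(\phi(r)+\fm^N)$.
Dividing by $\phi'(d)$, we find $\phi'(r)\in\phi(r)+\fm^N\subset R$.

The $dt_i$ form a basis of $\Omega_K$, and $d\phi'(t_i)=d\phi(t_i)+\lambda h^pdt_i$.
The exterior product of these forms is a polynomial in $\lambda$ with leading coefficient $h^{np}dt_1\wedge\cdots\wedge dt_n\ne0$.
So for all but finitely many $\lambda$ they form a basis of $\Omega_K$.
Then $\Omega_{K/\phi'(K)}=0$, and $K$ is separable over $\phi'(K)$.
\end{proof}

\begin{cor}\label{all}
If $k=\overline{\F}_p$, then every isolated singularity over $k$, and in particular every normal surface singularity, has a separable finite endomorphism of degree greater than $1$.
\end{cor}
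\begin{proof}
The singularity is the completion of a variety at a closed point, and both are defined over some $\F_q$.
The $k$-linear $q$-Frobenius is a finite endomorphism of degree $q^n$, as noted in \cite[Example 9.7]{GR}.
We apply Proposition \ref{approx} to it.
\end{proof}

\appendix
\section{An example on a projective surface}\label{example}
We give a normal projective surface which is not log canonical and has a separable polarized endomorphism.
Unlike those in Theorems \ref{cusp} and \ref{graph}, this endomorphism is ramified along curves.
The surface is a wild quotient of a product of curves; such quotients are studied in \cite{L}.

Let $q\ge4$ be a power of $p$.
The group $\F_q$ acts on $\pp^1\times\pp^1$ by $(x,y)\mapsto(x+c,y+c)$, and the action is free outside $(\infty,\infty)$.
Let $Z$ be the quotient and let $z$ be the image of $(\infty,\infty)$.
The surface $Z$ is normal, projective, and $\Q$-factorial.

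\begin{prop}
The surface $Z$ is not log canonical at $z$.
It has a separable endomorphism $f$ with $f^{-1}(z)=\{z\}$ and $f^*H\sim q^2H$ for some ample divisor $H$.
\end{prop}
\begin{proof}
The polynomial $g(x)=x^{q^2}-x^q+x$ satisfies $g'=1$ and $g(x+c)=g(x)+c$ for $c\in\F_q$.
So $g\times g$ descends to a separable endomorphism $f$ of $Z$ with $f^{-1}(z)=\{z\}$.
For an ample divisor $H$ on $Z$, the class $f^*H-q^2H$ becomes trivial on $\pp^1\times\pp^1$.
It is therefore torsion, and it vanishes after replacing $H$ by a multiple.

The quotient of $\A^2$ is the affine plane with coordinates $u=x-y$ and $w=x^q-x$.
The form $\omega=du\wedge dw$ pulls back to $dy\wedge dx$.
Let $D\subset Z$ be the reduced image of the two lines at infinity.
Since the quotient map is \'etale outside $z$, the divisor of $\omega$ is $K_Z=-2D$, and $D$ pulls back to the sum of the two lines.

Let $v$ be the valuation of the exceptional curve of the blowup at $(\infty,\infty)$. On $k[x,y]$ it is the negative of the degree.
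The leading forms $x-y$ and $x^q$ of $u$ and $w$ are algebraically independent.
So $v$ restricts to the monomial valuation $\ord_E$ of $k(u,w)$ with $\ord_Eu=-1$ and $\ord_Ew=-q$, which is centered at $z$.
We have $1+\ord_E\omega=-(q+1)$ and $\ord_ED=v(1/xy)=2$.
The log discrepancy of $E$ is thus
\[
1+\ord_E\omega-\ord_EK_Z=3-q<0.\qedhere
\]
\end{proof}

\begin{thebibliography}{BdFF}
\bibitem[An]{An} G. W. Anderson, {\it $t$-motives}, Duke Math. J. 53 (1986).
\bibitem[Ar1]{Ar1} M. Artin, {\it Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Ar2]{Ar2} M. Artin, {\it Algebraization of formal moduli II. Existence of modifications}, Ann. of Math. 91 (1970).
\bibitem[BdFF]{BdFF} S. Boucksom, T. de Fernex, and C. Favre, {\it The volume of an isolated singularity}, Duke Math. J. 161 (2012).
\bibitem[BH]{BH} A. Broustet and A. H\"oring, {\it Singularities of varieties admitting an endomorphism}, Math. Ann. 360 (2014).
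\bibitem[CMZ]{CMZ} P. Cascini, S. Meng, and D.-Q. Zhang, {\it Polarized endomorphisms of normal projective threefolds in arbitrary characteristic}, Math. Ann. 378 (2020). Numbering as in arXiv:1710.01903.
\bibitem[D]{D} V. G. Drinfeld, {\it Elliptic modules}, Mat. Sb. 94 (1974).
\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).
\bibitem[Fa]{Fa} C. Favre, {\it Holomorphic self-maps of singular rational surfaces}, Publ. Mat. 54 (2010).
\bibitem[GR]{GR} W. Gignac and M. Ruggiero, {\it Local dynamics of non-invertible maps near normal surface singularities}, Mem. Amer. Math. Soc. 272 (2021). Numbering as in arXiv:1704.04726.
\bibitem[HPV]{HPV} J. Hubbard, P. Papadopol, and V. Veselov, {\it A compactification of H\'enon mappings in $\mathbf C^2$ as dynamical systems}, Acta Math. 184 (2000).
\bibitem[ILO]{ILO} L. Illusie, Y. Laszlo, and F. Orgogozo (eds.), {\it Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).
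\bibitem[L]{L} D. Lorenzini, {\it Wild quotients of products of curves}, Eur. J. Math. 4 (2018).
\bibitem[M]{M} K. Mahler, {\it An analogue to Minkowski's geometry of numbers in a field of series}, Ann. of Math. 42 (1941).
\bibitem[N]{N} N. Nakayama, {\it Singularity of normal complex analytic surfaces admitting non-isomorphic finite surjective endomorphisms}, Osaka J. Math. 60 (2023).
\bibitem[T]{T} H. Tsuchihashi, {\it Higher dimensional analogues of periodic continued fractions and cusp singularities}, T\^ohoku Math. J. 35 (1983).
\bibitem[W]{W} J. Wahl, {\it A characteristic number for links of surface singularities}, J. Amer. Math. Soc. 3 (1990).
\end{thebibliography}

\end{document}
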